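\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\MM{\mathbb{M}}
\def\Af{\mathbb{A}_{\mathrm{f}}}
\def\Qb{\breve{\mathbb{Q}}_{p}}
\def\Ib{\breve{I}}
\def\Kb{\breve{K}}
\def\bG{\mathbf{G}}
\def\bI{\mathbf{I}}
\def\bT{\mathbf{T}}
\def\bZ{\mathbf{Z}}
\def\calA{\mathcal{A}}
\def\calF{\mathcal{F}}
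\def\calO{\mathcal{O}}
\def\scrS{\mathscr{S}}
\def\fa{\mathfrak{a}}
\def\Sh{\mathrm{Sh}}
\def\Fr{\mathrm{Fr}}
\def\ad{\mathrm{ad}}
\def\der{\mathrm{der}}
\def\PGL{\mathrm{PGL}}
\def\GL{\mathrm{GL}}
\def\GU{\mathrm{GU}}

\subjclass[2020]{Primary 11G18, Secondary 14G20, 20G25}
\keywords{Shimura varieties, local points, local models, basic locus}

\begin{document}
\title{On local points of Shimura varieties with parahoric level structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study over which $p$-adic fields a Shimura variety of Hodge type with parahoric level structure has a rational point. The group need not be quasi-split at $p$. Over a field with large residue field, a geometrically connected component has a point exactly when the compact dual has one, apart from an explicit list of cases coming from division algebras. In those cases every point has basic reduction, there is one further condition on the residue degree, and the criterion holds for every residue field. As an application, we compute the index of a component over every $p$-adic field of definition.
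\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This article is about the rational points of a Shimura variety over a $p$-adic field at a prime of bad reduction. Our starting point is Wang's description \cite{Wan} of the supersingular locus of a quaternionic Siegel threefold with parahoric level structure. That threefold is viewed there as an analogue of a Shimura curve. For a Shimura curve at a ramified prime the supersingular locus is the whole special fiber, and it decides over which local fields the curve has a point. In higher dimension the basic locus is usually a small part of the special fiber and can rarely be described explicitly. We show that its most special points still control the answer. The following results were known.

\begin{enumerate}
\item Jordan and Livn\'e \cite{JL} determine the local fields over which a Shimura curve of maximal level has a point, using the uniformization of \v{C}erednik and Drinfeld.
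\item Jordan, Livn\'e and Varshavsky \cite{JLV} study the same question for varieties uniformized by Drinfeld's half space. Such a uniformization is very rare, see \cite[\S 6]{Kot} and \cite{GHR}.
\item At a prime of good reduction, the Lang-Weil estimate gives points over all fields with large residue field. For groups that are quasi-split at $p$, van Hoften \cite{vH} proves irreducibility results for non-basic strata, to which the same estimate applies.
\end{enumerate}

We know of no earlier criterion for a general group that is not quasi-split at $p$, which is where obstructions occur.

\subsection{Results on local models}
Let $G$ be a reductive group over $\QQ_{p}$ and $\{\mu\}$ a conjugacy class of minuscule cocharacters. Let $E$ be its field of definition and $r$ the residue degree of $E$. Let $\calF$ be the flag variety of $\mu$ over $E$, that is, the compact dual. Throughout, $L$ is a finite extension of $E$ with residue field $k$ of cardinality $p^{f}$, so that $r\mid f$. We write $\sigma$ for the Frobenius.

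Let $J$ be the inner form of $G$ attached to the basic class in $B(G,\mu)$. We call a $\QQ_{p}$-simple factor $G_{i}$ of $G^{\ad}$ \emph{active} if $\mu$ is non-trivial in it, and we write $J_{i}$ for the corresponding factor of $J^{\ad}$.

\begin{definition}\label{exc}
The integer $f$ is \emph{exceptional} if every active factor has the following form. We have $G_{i}=\Res_{F/\QQ_{p}}\PGL_{1}(D)$, with $D$ a central division algebra of degree $n$ over a field $F$ of residue degree $h$. Moreover, for $m=\gcd(n,f/\gcd(f,h))$, either $m=1$ or both of the following hold.
\begin{enumerate}
\item[(a)] The embeddings $\varphi:F\to\overline{\QQ}_{p}$ with $\mu_{\varphi}\neq1$ induce pairwise distinct embeddings of the residue field of $F$, and these form one orbit under $\sigma^{f}$. Each of these $\mu_{\varphi}$ is $\omega^{\vee}_{1}$ or $\omega^{\vee}_{n-1}$.
\item[(b)] The integer $m$ divides $1+\rank_{\QQ_{p}}J_{i}$.
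\end{enumerate}
\end{definition}

If some active factor is isotropic, then no $f$ is exceptional. In Drinfeld's case every $f$ is exceptional. A point $x\in\calF(L)$ extends to the local model of Iwahori level. Its reduction lies in a Kottwitz-Rapoport stratum, indexed by an element $\spe(x)$ of the admissible set $\Adm(\mu)$. We call $w\in\Adm(\mu)$ \emph{purely basic} if its Iwahori double coset lies in the basic class.

\begin{thm}\label{thm1}
Suppose that $\calF(L)\neq\emptyset$. The following are equivalent.
\begin{enumerate}
\item The integer $f$ is exceptional.
\item Every $\sigma^{f}$-fixed element of $\Adm(\mu)$ is purely basic.
\item For every $x\in\calF(L)$, the element $\spe(x)$ is purely basic.
\end{enumerate}
\end{thm}

\subsection{Results on Shimura varieties}\label{global}
Let $(\bG,X)$ be a Shimura datum of Hodge type with $\bG^{\der}$ simply connected and $\bG^{\ad}$ simple over $\QQ$. Let $p$ be an odd prime such that $G=\bG_{\QQ_{p}}$ splits over a tame extension, and let $E$ be a completion of the reflex field at a place above $p$. Let $K=K_{p}K^{p}$, where $K^{p}$ is neat and sufficiently small and $K_{p}$ is parahoric. We assume that the parahoric group scheme is the stabilizer of a point of the extended building. We write $\Sh_{K}$ for the Shimura variety over $E$.

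Let $\bZ$ be the center of $\bG$, let $\kappa$ be the Kottwitz map of $G$, and let $\mu^{\natural}$ be the class of $\mu$ in its target. Consider the condition
\begin{equation}\label{Cf}
\text{there is $z\in\bZ(\QQ)\cap K^{p}$ with }\ \kappa(z)=\mu^{\natural}+\sigma(\mu^{\natural})+\cdots+\sigma^{f-1}(\mu^{\natural}).
\end{equation}
The multiples $f$ of $r$ that satisfy it are the multiples of a single positive integer $f_{0}$, see \S\ref{uniformization}.

\begin{thm}\label{thm2}
There is a constant $q_{0}$, depending only on $\Sh_{K}$, with the following property. Let $L/E$ be finite and let $S$ be a connected component of $\Sh_{K,L}$ that is geometrically connected.
\begin{enumerate}
\item If $S(L)\neq\emptyset$, then $\calF(L)\neq\emptyset$.
\item Suppose that $f$ is not exceptional and that $p^{f}\geq q_{0}$. Then $S(L)\neq\emptyset$ if and only if $\calF(L)\neq\emptyset$. In that case some point of $S(L)$ has good non-basic reduction.
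\item Suppose that $f$ is exceptional. Then $S(L)\neq\emptyset$ if and only if $\calF(L)\neq\emptyset$ and $f_{0}\mid f$. Every point of $S(L)$ has good basic reduction.
\end{enumerate}
\end{thm}

There is no restriction on the ramification of $L$, and $\Sh_{K}$ need not be proper. The conditions do not depend on which parahoric is chosen. Recall that the \emph{index} of a variety is the greatest common divisor of the degrees of its closed points. For the index the constant $q_{0}$ disappears.

\begin{thm}\label{thm3}
Let $L$ and $S$ be as in Theorem \ref{thm2}, with arbitrary residue field. The index of $S$ is the greatest common divisor of the degrees $[L':L]$ of those extensions for which $\calF(L')\neq\emptyset$ and the residue degree of $L'/\QQ_{p}$ is non-exceptional or divisible by $f_{0}$. In particular, if some active factor is isotropic, then $S$ and $\calF_{L}$ have the same index.
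\end{thm}

We do not decide the existence of points when $f$ is non-exceptional and $p^{f}<q_{0}$. We also work only at neat level, so the points that \cite{JL} and \cite{JLV} obtain from elliptic elements do not appear.

The method is as follows. The local model diagram reduces the construction of a point to finding a $k$-point in the stratum $\spe(x)$ of the special fiber. We choose $x$ so that $\spe(x)$ acts by a translation on the apartment of $G$ over the maximal unramified subfield of $L$. Theorem \ref{thm1} then becomes a statement about the vertices of a simplex. The use of fixed points in the alcove to detect purely basic elements comes from \cite{GHR}. If the stratum is not purely basic, we show that the component of its closure through a minimal basic point is stable under Frobenius. This step follows the method of van Hoften \cite{vH} and the monodromy argument of Chai \cite{Cha}. In the exceptional case, neatness forces the Frobenius of a point to be central, which gives \eqref{Cf}.

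\subsection{Notations and conventions}
Let $\FF=\overline{\FF}_{p}$ and $\Qb=W(\FF)[1/p]$, and let $L_{0}$ be the maximal unramified subfield of $L$. Local groups are assumed tame with simply connected derived group. We put $\bT=\bG/\bG^{\der}$ and $T=G/G^{\der}$, and write $\nu$ for the projections. As in \cite{HR}, we normalize $\mu$ and the labels of strata so that Newton strata are indexed by $B(G,\mu)$ and Kottwitz-Rapoport strata by $\Adm(\mu)$. Replacing $\mu$ by $\mu^{-1}$ does not affect whether $\calF(L)$ is empty. For Kneser's vanishing theorem, the Hasse principle and strong approximation for simply connected groups we refer to \cite{PlR}.

\section{Local models}

\subsection{Local Shimura datum}
Choose a $\QQ_{p}$-torus $A^{\mathrm{ur}}\subset G$ that is maximal $\Qb$-split and contains a maximal $\QQ_{p}$-split torus. Its centralizer $C$ is a maximal torus. Let $\calA$ be the corresponding apartment in the reduced building over $\Qb$ and $V$ its space of translations. We equip $V$ with an inner product invariant under the Weyl group and $\sigma$. Fix a $\sigma$-stable alcove $\fa\subset\calA$ with Iwahori subgroup $\Ib$.

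The Iwahori Weyl group is $\widetilde{W}=W_{a}\rtimes\Omega$. The map $\kappa$ identifies $\Omega$ with the inertia coinvariants of $\pi_{1}(G)=X_{*}(T)$. Let $\tau\in\Omega$ be the element with $\kappa(\tau)=\mu^{\natural}$, and choose a representative $\dot\tau$. Then $\Adm(\mu)\subset W_{a}\tau$, and $\sigma^{r}$ fixes $\tau$ and preserves $\Adm(\mu)$. The class $[\dot\tau]$ is the basic class, and $J(\QQ_{p})$ is the fixed group of $\sigma_{J}=\mathrm{Ad}(\dot\tau)\circ\sigma$ in $G(\Qb)$. For $g$ in $G(\Qb)$ or $\widetilde{W}$ we put $N_{f}(g)=g\sigma(g)\cdots\sigma^{f-1}(g)$.

\begin{lemma}\label{nu}
The image under $\nu$ of any parahoric subgroup of $G(\QQ_{p})$ or $J(\QQ_{p})$ is the kernel $T(\QQ_{p})_{1}$ of the Kottwitz map on $T(\QQ_{p})$.
\end{lemma}

\begin{proof}
One inclusion is the functoriality of the Kottwitz map. For the other it suffices to treat Iwahori subgroups. Since $C\cap G^{\der}$ is a torus, the map $C(\Qb)\to T(\Qb)$ is surjective. Kottwitz maps of tori are surjective and coinvariants are right exact, so it stays surjective on the kernels of the Kottwitz maps. Thus $\nu(\Ib)=T(\Qb)_{1}$. The kernel of $\nu$ on $\Ib$ is an Iwahori subgroup of $G^{\der}$. Now apply Lang's theorem for $\sigma$ or $\sigma_{J}$.
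\end{proof}

\subsection{Purely basic elements}
Write $w=u\tau$ with $u\in W_{a}$. Let $\supp_{\sigma}(w)$ be the smallest $\tau\sigma$-stable set of nodes of the affine Dynkin diagram that contains the support of $u$. We use the following criterion from \cite{GHN}, which is also recalled in \cite[\S 4.3]{Wan}:
\begin{equation}\label{GHN}
\Ib w\Ib\subset[\dot\tau]\quad\Longleftrightarrow\quad\text{$\supp_{\sigma}(w)$ generates a finite group.}
\end{equation}

\begin{lemma}\label{coxeter}
If $w\in\Adm(\mu)$ is not purely basic, there is $w'\leq w$ with $\Ib w'\Ib\cap[\dot\tau]=\emptyset$.
\end{lemma}

\begin{proof}
In a reduced expression of $u$, keep exactly one letter from each $\tau\sigma$-orbit in $\supp_{\sigma}(w)$. This gives $w'\leq w$ with the same $\sigma$-support.

Suppose that $w'$ is not of minimal length in its $\sigma$-conjugacy class. By \cite[Theorem A]{HN}, length-preserving cyclic shifts lead from $w'$ to an element with a reduced expression $s\cdots(\tau\sigma)(s)\,\tau$. This is impossible, since cyclic shifts keep one letter in each orbit. So $w'$ has minimal length, and $\Ib w'\Ib$ lies in one $\sigma$-conjugacy class by \cite[Theorem 3.5]{He}. By \eqref{GHN} this class is not $[\dot\tau]$.
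\end{proof}

\subsection{The specialization map}
Let $\MM$ be the local model of Iwahori level. We use two of its properties, for which see \cite{PZ}, \cite{KPZ} and \cite{AGLR}.

\begin{enumerate}
\item[(M1)] The scheme $\MM$ is flat and projective over $\calO_{E}$, with generic fiber $\calF$ and reduced special fiber. The orbits of the Iwahori group scheme on $\MM_{\FF}$ are the Schubert cells $\MM_{w}$ with $w\in\Adm(\mu)$. They have connected stabilizers, and Frobenius permutes them through $\sigma^{r}$. The closure of $\MM_{w}$ is $\bigcup_{w'\leq w}\MM_{w'}$ and is normal.
\end{enumerate}

This defines the map $\spe:\calF(L)\to\Adm(\mu)$, and its values are fixed by $\sigma^{f}$.

\begin{enumerate}
\item[(M2)] Let $M\supset C$ be a Levi subgroup of $G_{L_{0}}$. Let $\mu'\in\{\mu\}$ be a cocharacter of $M$ defined over $L$, and let $x\in\calF(L)$ be the associated point. Then $\spe(x)$ lies in the admissible set of $(M,\mu')$. In particular it lies in $\widetilde{W}_{M}$ and has the same Kottwitz invariant for $M$ as $\mu'$.
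\end{enumerate}

Property (M2) is the functoriality of local models for $M\subset G_{L_{0}}$, together with the description of their special fibers as admissible loci.

\section{Rational points of the local model}

\subsection{Extremal points}
Let $\calA_{0}$, $V_{0}$ and $\bar\fa_{0}$ be the sets of $\sigma^{f}$-fixed points in $\calA$, $V$ and the closure $\bar\fa$. They are stable under $\sigma$. Let $A$ be the maximal $L_{0}$-split subtorus of $A^{\mathrm{ur}}$ and let $M$ be its centralizer. The roots of $M$ are those that vanish on $V_{0}$. We call $\xi\in V_{0}$ \emph{generic} if no other root vanishes on it.

For generic $\xi$, choose a Borel subgroup over $\Qb$ containing $C$ for which $\xi$ is dominant. Let $\mu_{\xi}\in X_{*}(C)$ be the dominant member of $\{\mu\}$. Let $\bar\mu_{\xi}\in V$ be the translation that it defines, and let $\lambda_{\xi}$ be the orthogonal projection of $\bar\mu_{\xi}$ to $V_{0}$.

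\begin{lemma}\label{extremal}
Suppose that $\calF(L)\neq\emptyset$, and let $\xi$ be generic.
\begin{enumerate}
\item There is $x_{\xi}\in\calF(L)$ such that $w_{\xi}=\spe(x_{\xi})$ preserves $\calA_{0}$ and acts on it as translation by $\lambda_{\xi}$.
\item If $w_{\xi}$ is purely basic, there is $v\in\bar\fa_{0}$ with $\tau\sigma(v)=v$ and $\lambda_{\xi}=v-\sigma(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G_{L}$ has a parabolic subgroup of type $\mu$. Choose a Levi factor over $L$. There is a unique member of $\{\mu\}$ that defines this pair, so it is defined over $L$. After conjugation by $G(L)$ we obtain $\mu'\in\{\mu\}$ which lies in a maximal $L$-split torus containing $A$, in a closed Weyl chamber containing $\xi$. Then $\mu'$ factors through $M$ and is non-negative on all roots that are positive on $\xi$. Hence it is geometrically conjugate to $\mu_{\xi}$ under $M$. Let $x_{\xi}$ be the point defined by $\mu'$.

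By (M2), the element $w_{\xi}$ is the translation by $\bar\mu_{\xi}$ times an element of the affine Weyl group of $M$. The latter moves every point by a vector orthogonal to $V_{0}$. Since $w_{\xi}$ is fixed by $\sigma^{f}$, it preserves $\calA_{0}$. This proves (1).

Write $w_{\xi}=u\tau$ and suppose that it is purely basic. By \eqref{GHN}, the points of $\bar\fa$ fixed by all reflections in $\supp_{\sigma}(w_{\xi})$ form a non-empty face. This face is stable under $\tau\sigma$ and $\sigma^{f}$, so its barycenter $v$ is fixed by $u$, $\tau\sigma$ and $\sigma^{f}$. Then $v=w_{\xi}(\sigma v)=\sigma(v)+\lambda_{\xi}$.
\end{proof}

\subsection{The isotropic case}

\begin{proposition}\label{isotropic}
Suppose that $\calF(L)\neq\emptyset$ and that some active factor $G_{i}$ is isotropic over $\QQ_{p}$. Then some $w_{\xi}$ is not purely basic.
\end{proposition}

\begin{proof}
The summand of $V$ belonging to $G_{i}$ contains a non-zero $\sigma$-fixed vector $\xi_{0}$. Since $\sigma$ permutes the irreducible components of the root system of $G_{i}$ transitively, $\xi_{0}$ is non-zero in each of them. Take a generic $\xi$ close to $\xi_{0}$. Then $\xi_{0}$ and $\bar\mu_{\xi}$ are both dominant, and $\bar\mu_{\xi}$ is non-zero in one of these components. Two non-zero dominant vectors of an irreducible root system have positive inner product. Hence
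$$\langle\lambda_{\xi},\xi_{0}\rangle=\langle\bar\mu_{\xi},\xi_{0}\rangle>0.$$
On the other hand $\sigma$ has a fixed point in $\calA$, so every vector $v-\sigma(v)$ is orthogonal to $\xi_{0}$. Now apply Lemma \ref{extremal}(2).
\end{proof}

\subsection{The anisotropic case}
An anisotropic factor has the form $G_{i}=\Res_{F/\QQ_{p}}\PGL_{1}(D)$. In this subsection we work in one such active factor. Let $n$, $h$ and $m$ be as in Definition \ref{exc}, and put $c=\gcd(f,h)$ and $d=n/m$. Then $\gcd(f,hn)=cm$, and $h/c$ is prime to $m$.

The affine Dynkin diagram consists of $h$ cycles with $n$ nodes each, one for each embedding of the residue field of $F$. The Frobenius permutes all the nodes transitively, and $\sigma^{h}$ generates the rotation group of each cycle. We label the nodes by $\ZZ/hn$ so that $\sigma$ adds $1$. The cycles are the classes modulo $h$. The $\sigma^{f}$-orbits of nodes, which we call \emph{relative nodes}, form the set $\ZZ/cm$. The $\sigma^{f}$-orbits of cycles are indexed by $j\in\ZZ/c$. We call $j$ active if $\mu$ is non-trivial on the corresponding cycles.

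\begin{lemma}\label{nodes}
The element $(\tau\sigma)^{c}$ acts on $\ZZ/cm$ by a translation. This translation is trivial if and only if $m\mid 1+\rank_{\QQ_{p}}J_{i}$.
\end{lemma}

\begin{proof}
The element $\tau$ commutes with $\sigma^{f}$ and rotates each cycle. Each cycle maps onto a class modulo $c$ in $\ZZ/cm$. So $\tau$ acts on each such class by a translation, and $(\tau\sigma)^{c}$ is translation by a multiple of $c$. As $h/c$ is prime to $m$, it is trivial if and only if $(\tau\sigma)^{h}$ is trivial on $\ZZ/cm$.

Now $(\tau\sigma)^{h}$ rotates a cycle $\ZZ/n$ by some $t$, and the relative nodes cut out the classes modulo $m$ in this cycle. So the condition is $m\mid\gcd(t,n)$. Finally $\gcd(t,n)$ is the number of $\tau\sigma$-orbits of nodes, which is $1+\rank_{\QQ_{p}}J_{i}$.
\end{proof}

\begin{proposition}\label{aniso1}
Suppose that $G_{i}$ satisfies the condition of Definition \ref{exc}. If $w=u\tau\in\Adm(\mu)$ is fixed by $\sigma^{f}$, then the part of $\supp_{\sigma}(w)$ in $G_{i}$ generates a finite group.
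\end{proposition}

\begin{proof}
If $m=1$, then $\calA_{0}$ is the barycenter of the alcove. The element $u$ fixes this point, so $u=1$.

Otherwise (a) and (b) hold. By (a) there is one active $j$. On each of its cycles the maximal admissible elements have length $n-1$, so the support of $u$ omits a node $s$. The support is stable under $\sigma^{f}$, hence it omits the relative node of $s$. It also omits all cycles that are not active.

Let $O$ be the orbit of $s$ under the group generated by $\tau\sigma$ and $\sigma^{f}$. By (b) and Lemma \ref{nodes}, the set $O$ meets the active cycles only in the relative node of $s$. So $O$ is disjoint from $\supp_{\sigma}(w)$. Since $O$ meets every cycle, the claim follows.
\end{proof}

\begin{proposition}\label{aniso2}
Suppose that $\calF(L)\neq\emptyset$ and that every $w_{\xi}$ is purely basic. If $m\geq2$, then {\upshape(a)} and {\upshape(b)} hold for $G_{i}$.
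\end{proposition}

\begin{proof}
We first compute $\lambda_{\xi}$. The set $\bar\fa_{0}$ is a product of simplices $\Delta_{j}$, $j\in\ZZ/c$, with $m$ vertices each. Let $\beta_{s}$, for $s\in\ZZ/cm$, be their barycentric coordinates.

Fix $j$ and one of its cycles, with apartment $\RR^{n}/\RR$. The $j$-th factor of $V_{0}$ projects isomorphically onto the vectors whose $l$-th coordinate depends only on $l$ modulo $m$. So there are $m$ blocks of size $d$, and the $\beta_{s}$ are $d$ times the simple affine roots. Let $a_{1},\dots,a_{m}$ be the block sums of $\bar\mu_{\xi}$, defined up to a common constant. The linear parts of the $\beta_{s}$ take the following values on the $j$-th component $\lambda_{\xi,j}$:
$$a_{1}-a_{2},\quad a_{2}-a_{3},\quad\dots,\quad a_{m}-a_{1}.$$
Write $\mu_{\varphi}=\omega^{\vee}_{e_{\varphi}}$ with $0\leq e_{\varphi}<n$ for the embeddings $\varphi$ above this cycle. Then $(a_{l})$ is a permutation of
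\begin{equation}\label{blocks}
\sum_{\varphi}b_{\varphi},\qquad b_{\varphi}=(d,\dots,d,*,0,\dots,0)\in\ZZ^{m}\ \text{ with $0\leq *\leq d$ and sum }e_{\varphi}.
\end{equation}
As $\xi$ varies, all permutations occur, independently for the different $j$. The first and last entries of $b_{\varphi}$ differ by $\min(e_{\varphi},n-e_{\varphi},d)$. Thus $\lambda_{\xi,j}\neq0$ exactly when $j$ is active.

Let $v$ be as in Lemma \ref{extremal}(2). The numbers $\beta_{s}(v)$ lie in $[0,1]$. The differences $\beta_{s}(v)-\beta_{s-1}(v)$ are the coordinates of $\lambda_{\xi}$, so they are integers and not all zero. Hence every $\beta_{s}(v)$ is $0$ or $1$. So $v=(v_{j})$ is a tuple of vertices, and
\begin{equation}\label{vertices}
\lambda_{\xi,j}=v_{j}-\sigma(v_{j-1})\qquad(j\in\ZZ/c).
\end{equation}

Let $j$ be active. By \eqref{vertices}, every permutation of \eqref{blocks} has exactly two non-zero cyclic differences, namely $1$ and $-1$. Up to a constant, \eqref{blocks} is therefore $(1,0,\dots,0)$ or $(1,\dots,1,0)$. It follows that exactly one $e_{\varphi}$ is non-zero, and that it equals $1$ or $n-1$.

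Suppose that there are two active indices. Choose distinct active $j$ and $j'$ such that the indices strictly between them in the cyclic order are not active. A non-zero difference of two vertices of a simplex determines both vertices. So $\lambda_{\xi,j}$ determines $v_{j}$, and then $v_{j'-1}$ by \eqref{vertices}. But $\lambda_{\xi,j'}$ also determines $v_{j'-1}$, and its $m$ permutations give $m$ different vertices. This is impossible, because we can vary $\lambda_{\xi,j'}$ while keeping $\lambda_{\xi,j}$ fixed. We have proved (a).

Finally $\tau\sigma(v)=v$ shows that $(\tau\sigma)^{c}$ fixes a relative node. Lemma \ref{nodes} gives (b).
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem \ref{thm1}]
An admissible element is trivial in every factor that is not active. So (1) implies (2) by Proposition \ref{aniso1} and \eqref{GHN}. Clearly (2) implies (3). If (3) holds, then all active factors are anisotropic by Proposition \ref{isotropic}, and (1) follows from Proposition \ref{aniso2}.
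\end{proof}

\section{Frobenius and the basic locus}

\subsection{Integral models}
We return to the setting of \S\ref{global}, and we arrange that the parahoric $\Kb\subset G(\Qb)$ contains $\Ib$. The Iwahori group scheme is then also a stabilizer. Let $\scrS_{K}$ be the integral model of \cite{KP}, with the corrections in \cite{KPZ}. We use the following facts. They are among the axioms of \cite{HR}, which hold here by \cite{Zho} and \cite{GLX}.

\begin{enumerate}
\item[(S1)] There is a torsor over $\scrS_{K}$ under the parahoric group scheme, with a smooth equivariant map to the local model. The resulting Kottwitz-Rapoport strata are stable under $\bG(\Af^{p})$.
\item[(S2)] The Newton class of a point in the stratum of $w$ meets $\Kb w\Kb$. The basic locus is closed.
\item[(S3)] At Iwahori level, the stratum of $\tau$ meets every connected component of $\scrS_{K,\FF}$. We call its points \emph{minimal}.
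\end{enumerate}

At Iwahori level we write $\scrS_{w}$ and $\scrS_{\leq w}$ for a stratum and its closure. By (M1) and (S1), the schemes $\scrS_{\leq w}$ and $\scrS_{K}\otimes\calO_{L}$ are normal. So the closure $\scrS(S)$ of a component $S$ is open and closed in $\scrS_{K}\otimes\calO_{L}$. Its special fiber is non-empty, because special points have potentially good reduction. At Iwahori level it therefore contains a minimal point.

\begin{lemma}\label{lift}
Let $K_{p}$ be Iwahori and let $w=\spe(x)$ with $x\in\calF(L)$. Every $k$-point $y$ of $\scrS_{w}\cap\scrS(S)$ is the reduction of a point of $S(L)$.
\end{lemma}

\begin{proof}
By Lang's theorem, $y$ lifts to a $k$-point $\tilde y$ of the torsor in (S1). Its image lies in $\MM_{w}(k)$. Since stabilizers are connected, $\MM_{w}(k)$ is a single orbit under the $k$-points of the group. So we may assume that $\tilde y$ maps to the reduction of $x$. By smoothness, $\tilde y$ lifts to an $\calO_{L}$-point above $x\in\MM(\calO_{L})$. Its image in $\scrS_{K}\otimes\calO_{L}$ lies in $\scrS(S)$.
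\end{proof}

\subsection{Uniformization of a basic isogeny class}\label{uniformization}
Let
$$X(\mu,\tau)_{K}=\{g\in G(\Qb)/\Kb:\ g^{-1}\dot\tau\sigma(g)\in\Kb\Adm(\mu)\Kb\},$$
and let $\Phi(g)=\dot\tau\sigma(g)$. We write $\Fr$ for the Frobenius of $k$. The next statement is due to Rapoport and Zink \cite[Chapter 6]{RZ} in the PEL case. For Hodge type it is the uniformization of isogeny classes in \cite[\S 1.3]{GLX}, combined with the version of Tate's theorem in \cite{KMS}; see also \cite{SW}.

\begin{enumerate}
\item[(S4)] Let $y\in\scrS_{K}(\FF)$ be basic. There is an inner form $\bI$ of $\bG$, compact modulo center at infinity, with isomorphisms $\bI(\QQ_{p})\cong J(\QQ_{p})$ and $\bI(\Af^{p})\cong\bG(\Af^{p})$ that are the identity on the center. There is a morphism of perfect schemes
$$\Theta:X(\mu,\tau)_{K}\times\bG(\Af^{p})/K^{p}\longrightarrow\scrS_{K,\FF}^{\mathrm{perf}}$$
whose image contains $y$ and whose non-empty fibers on $\FF$-points are the $\bI(\QQ)$-orbits. It is compatible with Kottwitz-Rapoport strata and with prime-to-$p$ Hecke operators, and $\Fr\,\Theta(g,g')=\Theta(\Phi^{f}g,g')$.
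\end{enumerate}

If $y$ is minimal, Lang's theorem lets us normalize $\Theta$ so that $y=\Theta(1,1)$. There is a map $\nu:\bI\to\bT$ with kernel $\bI^{\der}$. It agrees with $\nu$ under the local isomorphisms, because a homomorphism to a torus is determined by its restriction to the center.

\begin{lemma}\label{central}
If $\scrS_{K}$ has a basic $k$-point $y$, then \eqref{Cf} holds, and the Frobenius element of $y$ in $K^{p}$ is central.
\end{lemma}

\begin{proof}
Write $y=\Theta(g,g')$. As $\Fr(y)=y$, there is $\gamma\in\bI(\QQ)\cap g'K^{p}g'^{-1}$ with $\Phi^{f}g=\gamma g$ in $G(\Qb)/\Kb$. The Frobenius element of $y$ is $g'^{-1}\gamma^{\pm1}g'$.

Since $\gamma$ commutes with $\Phi$, we have $\gamma^{t}g=\Phi^{ft}g$ for all $t$. The map $\Phi$ is an isometry of the reduced building that stabilizes $\fa$, so its orbits are bounded. Hence $\gamma$ generates a bounded subgroup of $J^{\ad}(\QQ_{p})$. It is also bounded at all other places, so its image in $\bI^{\ad}(\QQ)$ has finite order. By neatness this image is trivial. Thus $\gamma\in\bZ(\QQ)\cap K^{p}$.

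The definition of $X(\mu,\tau)_{K}$ gives $\sigma\kappa(g)=\kappa(g)$. Applying $\kappa$ to $\Phi^{f}g=\gamma g$, we get $\kappa(\gamma)=\kappa(N_{f}(\dot\tau))$, which is \eqref{Cf}.
\end{proof}

For multiples $f$ of $r$, the right side of \eqref{Cf} is additive in $f$. Basic points exist and are defined over finite fields. So the lemma shows that the integer $f_{0}$ exists.

\begin{lemma}\label{converse}
Let $y$ be a point of $\scrS_{K}$ over a finite field and let $\ell\neq p$. If a power of its Frobenius element is central in $\bG(\QQ_{\ell})$, then $y$ is basic.
\end{lemma}

\begin{proof}
Let $R$ be the commutant of $\bG$ in the symplectic representation. It acts up to isogeny on the abelian variety $A_{y}$. By assumption, a power $\pi$ of the Frobenius endomorphism lies in $\End^{0}(A_{y})\cap(R\otimes\QQ_{\ell})=R$. The crystalline realization of $R$ commutes with $G$. The Newton cocharacter is given by the valuations of the eigenvalues of $\pi$, so it commutes with $G$ too.
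\end{proof}

\subsection{A component stable under Frobenius}
Put $\bT(\QQ)^{\dagger}=\bT(\QQ)\cap\nu(\bZ(\RR))$. By \cite{Del}, the set of geometric components of $\Sh_{K}$ is
$$\bT(\QQ)^{\dagger}\backslash\bT(\Af)/\nu(K).$$
By Lemma \ref{nu} it does not depend on the parahoric. Let $N_{\mu}:\Res_{L/\QQ_{p}}\mathbb{G}_{m}\to T$ be the norm of $\nu\circ\mu$. An element of the Weil group of $L$ with Artin symbol $a$ acts on the components as multiplication by $N_{\mu}(a)^{\pm1}$. So if some component is defined over $L$, then a uniformizer $\varpi$ of $L$ satisfies
\begin{equation}\label{recip}
N_{\mu}(\varpi)\in\bT(\QQ)^{\dagger}\nu(K).
\end{equation}
Functoriality of the Kottwitz map gives $\kappa(N_{\mu}(\varpi))=\kappa(N_{f}(\dot\tau))$.

\begin{proposition}\label{stable}
Let $K_{p}$ be Iwahori and assume \eqref{recip}. Let $w\in\Adm(\mu)$ be fixed by $\sigma^{f}$ and not purely basic. Let $y$ be a minimal point and let $Y$ be the irreducible component of $\scrS_{\leq w}$ through $y$. Then $Y$ is defined over $k$ and contains non-basic points.
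\end{proposition}

\begin{proof}
Since $\scrS_{\leq w}$ is normal, $Y$ is a connected component of it. Let $w'$ be as in Lemma \ref{coxeter}. By (M1) and (S1), the point $y$ lies in the closure of $\scrS_{w'}$. So $Y$ meets $\scrS_{w'}$, and by (S2) it contains non-basic points. It remains to show that $\Fr(y)\in Y$. We normalize $\Theta$ by $y=\Theta(1,1)$ and put $U=(J(\QQ_{p})\cap\Ib)K^{p}\subset\bI(\Af)$.

\emph{The monodromy of $Y$.} Choose $\ell\neq p$ such that $\bG$ splits over $\QQ_{\ell}$ and $K=K_{\ell}K^{\ell}$. Pass to infinite level at $\ell$. Let $\tilde y=\Theta(1,1)$ at that level, and let $\tilde Y$ be the connected component of the preimage of $Y$ through $\tilde y$. Let $H\subset\bG(\QQ_{\ell})$ be the stabilizer of $\tilde Y$. Then $H\cap K_{\ell}$ is the geometric monodromy group of $Y$. In particular $H$ is closed, hence an $\ell$-adic Lie group.

We claim that $\Lie H$ is not central. Otherwise the geometric monodromy group has finite image in $\bG^{\ad}(\QQ_{\ell})$. Take a finite field over which $Y$ and $y$ are defined. The Frobenius of $y$ is central by Lemma \ref{central}, so the arithmetic monodromy group has the same finite image. By Lemma \ref{converse} all points of $Y$ are then basic, which is false.

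The group $\Gamma=\bI^{\der}(\QQ)\cap U^{\ell}$ fixes $\tilde y$, so it lies in $H$. It is a cocompact lattice in $\bG^{\der}(\QQ_{\ell})$, and it is Zariski dense by strong approximation. Thus $\Lie H$ is stable under $\bG^{\der}_{\QQ_{\ell}}$. Being non-central, it contains the Lie algebra of a simple factor $G'$ of $\bG^{\der}_{\QQ_{\ell}}$.

The group $H\cap G'(\QQ_{\ell})$ is open in $G'(\QQ_{\ell})$. Its normalizer is open and contains the unbounded projection of $\Gamma$. By a theorem of Tits \cite{Pra}, an unbounded open subgroup of $G'(\QQ_{\ell})$ is the whole group. So $H\cap G'(\QQ_{\ell})$ is open and normal, and therefore $G'(\QQ_{\ell})\subset H$.

\emph{The point $\Fr(y)$.} The element $N_{f}(\tau)\in\Omega$ is fixed by $\sigma$, so the coset $N_{f}(\dot\tau)\Ib$ is fixed by $\sigma_{J}$. By Lang's theorem it contains some $j\in J(\QQ_{p})$, and then $\Fr(y)=\Theta(j,1)$. We have $\nu(j)\in N_{\mu}(\varpi)T(\QQ_{p})_{1}$. So \eqref{recip} and Lemma \ref{nu} give $\nu(j)\in\bT(\QQ)^{\dagger}\nu(U)$. The Hasse principle for $\bI^{\der}$ gives $\bT(\QQ)^{\dagger}\subset\nu(\bI(\QQ))$. Hence
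$$(j,1)\in\bI(\QQ)\,\bI^{\der}(\Af)\,U=\bI(\QQ)\,G'(\QQ_{\ell})\,U,$$
where the equality is strong approximation for the $\QQ$-simple group $\bI^{\der}$. So $\Fr(y)$ is the image of $\tilde y\cdot g'$ for some $g'\in G'(\QQ_{\ell})\subset H$. Therefore $\Fr(y)\in Y$.
\end{proof}

\section{Applications to Shimura varieties}

\subsection{The obstruction from the compact dual}
The following argument also covers points of bad reduction. It is a variant of the comparison of fiber functors in \cite[Chapter 1]{RZ}.

\begin{proposition}\label{necessary}
If $\Sh_{K}(L)\neq\emptyset$, then $\calF(L)\neq\emptyset$.
\end{proposition}

\begin{proof}
A point gives an abelian variety over $L$ and a representation $\rho:\Gal(\bar L/L)\to K_{p}$. The eigenvalues of inertia on the $\ell$-adic Tate modules are roots of unity independent of $\ell\neq p$. They equal $1$ since $K^{p}$ is neat. So the abelian variety and $\rho$ are semistable.

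The functor $D_{\mathrm{dR}}$ attaches to $\rho$ a $G$-torsor $P$ over $L$. By \cite{Bla}, it carries a filtration of type $\mu^{\pm1}$. It is therefore enough to show that $P$ is trivial. As $H^{1}(L,G^{\der})=1$, it is enough to show this for the $T$-torsor attached to $\nu\circ\rho$.

The representation $\nu\circ\rho$ is semistable with values in a torus, so it is crystalline. Let $\chi:\Gal(\bar L/L)\to\calO_{L}^{\times}$ be a Lubin-Tate character. For a suitable sign, $\eta=(\nu\circ\rho)(N_{\mu}\circ\chi)^{\pm1}$ is crystalline with Hodge-Tate weights zero, hence unramified. It takes values in $T(\QQ_{p})_{1}$.

The torsor of $N_{\mu}\circ\chi$ is induced from $\Res_{L/\QQ_{p}}\mathbb{G}_{m}$, so it is trivial by Hilbert's Theorem 90. By Lang's theorem, the value of $\eta$ on Frobenius is $t^{-1}\sigma^{f}(t)$ for some $t\in T(\Qb)_{1}$, so the torsor of $\eta$ is trivial. The torsor of a product of $T$-valued representations is the product of their torsors. This finishes the proof.
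\end{proof}

\subsection{Local points and the index}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (1) is Proposition \ref{necessary}. The preimage of $S$ at Iwahori level is geometrically connected, by Lemma \ref{nu}. So whenever we construct points, we may assume that $K_{p}$ is Iwahori.

\emph{The non-exceptional case.} The schemes $\scrS_{\leq w}$ have finitely many irreducible components in total. If such a component $Y$ contains a non-basic point, the non-basic points of $Y\cap\scrS_{w}$ form a dense open subset of $Y$. By the Lang-Weil estimate, there is $q_{0}$ such that each of these open sets has a point over every finite field of cardinality at least $q_{0}$ over which it is defined.

Suppose that $\calF(L)\neq\emptyset$. By Theorem \ref{thm1}, some $w=\spe(x)$ is not purely basic. Apply Proposition \ref{stable} to a minimal point of $\scrS(S)$. The resulting component $Y$ lies in $\scrS(S)$ and is defined over $k$. If $p^{f}\geq q_{0}$, then $Y\cap\scrS_{w}$ has a non-basic $k$-point. By Lemma \ref{lift} it lifts to $S(L)$. This proves (2).

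\emph{The exceptional case: necessity.} Here $G^{\ad}$ has an anisotropic factor, so $\bG^{\ad}$ is anisotropic over $\QQ$. Hence $\scrS_{K}$ is proper \cite{Mad}, and a point of $S(L)$ reduces to a $k$-point $y$. The stratum of $y$ is given by a $\sigma^{f}$-stable double coset in $\widetilde{W}$. Its element $w$ of minimal length is admissible and fixed by $\sigma^{f}$. By (1) and Theorem \ref{thm1}, it is purely basic.

In an active factor, the image of $\Kb$ lies in the Iwahori subgroup, because the factor is anisotropic. In any other factor, the image of $\Kb w\Kb$ lies in a parahoric subgroup. So $\Kb w\Kb$ consists of basic elements, and $y$ is basic by (S2). Lemma \ref{central} gives $f_{0}\mid f$.

\emph{The exceptional case: sufficiency.} Suppose that $\calF(L)\neq\emptyset$, and let $z$ be as in \eqref{Cf}. Take $w=w_{\xi}=u\tau$ from Lemma \ref{extremal}. It is purely basic, so $\lambda_{\xi}=v-\sigma(v)$ with $v\in\bar\fa_{0}$. Therefore $N_{f}(w)$ acts on $\calA_{0}$ as translation by
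$$\sum_{t=0}^{f-1}\sigma^{t}(\lambda_{\xi})=v-\sigma^{f}(v)=0.$$
As $\calA_{0}$ contains the barycenter of $\fa$, the element $N_{f}(w)$ has length zero. It has the same Kottwitz invariant as $z$. Choosing a representative $\dot w=\dot u\dot\tau$, we get $N_{f}(\dot w)\in z\Ib$.

Let $\breve P$ be the $\sigma_{J}$-stable parahoric subgroup of type $\supp_{\sigma}(w)$. By Lang's theorem there is $g\in\breve P$ with $g^{-1}\dot\tau\sigma(g)=\dot w$. Take a minimal point $\Theta(1,1)$ of $\scrS(S)$ and put $y=\Theta(g,1)\in\scrS_{w}$. Since $\Phi^{f}g=gN_{f}(\dot w)\in zg\Ib$, we have
$$\Fr(y)=\Theta(zg,1)=\Theta(g,z^{-1})=y.$$
The point $g\Ib$ lies in the Deligne-Lusztig variety of $u$ in $\breve P/\Ib$. This variety is irreducible by \cite{BR}. Its closure lies in $X(\mu,\tau)_{K}$ and contains the base point. So $y$ lies in $\scrS(S)$, and Lemma \ref{lift} gives a point of $S(L)$.
\end{proof}

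\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm2}, every $L'$ with $S(L')\neq\emptyset$ is among the extensions listed. Conversely let $L'$ be listed. If its residue degree is exceptional, then $S(L')\neq\emptyset$. Otherwise all multiples of its residue degree are non-exceptional, by Theorem \ref{thm1}. So $S$ has points over the unramified extensions of $L'$ of all large degrees. Taking two coprime degrees shows that the index divides $[L':L]$.
\end{proof}

\subsection{Quaternionic unitary and unitary groups}
Let $B$ be an indefinite quaternion algebra over $\QQ$ that is ramified at $p$. Let $\bG=\GU_{B}(n)$ be the associated inner form of $\mathrm{GSp}(2n)$, and let $K_{p}$ be any parahoric subgroup. Here $E=\QQ_{p}$.

\begin{proposition}
Let $L$ and $S$ be as in Theorem \ref{thm2}.
\begin{enumerate}
\item Let $n=1$. Then $S(L)\neq\emptyset$ if and only if $f$ is even and one of $\pm p^{f/2}$ lies in $K^{p}$.
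\item Let $n\geq2$ and $p^{f}\geq q_{0}$. Then $S(L)\neq\emptyset$ if and only if $n[L:\QQ_{p}]$ is even.
\item Let $n\geq2$. The index of $S$ is $1$ if $n[L:\QQ_{p}]$ is even, and $2$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
An $L$-point of $\calF$ is a Lagrangian submodule of $(B\otimes L)^{n}$. If $[L:\QQ_{p}]$ is even, then $B\otimes L$ is split and one exists. Otherwise $B\otimes L$ is a division algebra, hermitian forms over it are classified by their rank, and one exists exactly when $n$ is even. The group $G^{\ad}$ is isotropic for $n\geq2$, while for $n=1$ every $f$ is exceptional. Finally, elements of $\bZ(\QQ)\cap K^{p}$ have the form $\pm p^{a}$, with Kottwitz invariant $2a$. Now apply Theorems \ref{thm2} and \ref{thm3}.
\end{proof}

For $n=2$ this can be compared with \cite{Wan}. Two of the four maximal admissible elements, $s_{0}s_{1}s_{0}\tau$ and $s_{2}s_{1}s_{2}\tau$, give the three-dimensional supersingular components found there. Frobenius exchanges them, as it does the two types of components of a Shimura curve. The other two, $s_{0}s_{2}s_{1}\tau$ and $s_{1}s_{0}s_{2}\tau$, are fixed by $\sigma$ and are not purely basic. They account for the points of odd residue degree, which the curve does not have.

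Finally let $\bG$ be a unitary similitude group of signature $(a,n-a)$, with $0<a<n$, over an imaginary quadratic field in which $p$ splits. Then $G=\GL_{n/d}(D)\times\mathbb{G}_{m}$ for a division algebra $D$ of degree $d$. The variety $\calF$ is a generalized Severi-Brauer variety, and it has an $L$-point exactly when $d\mid a[L:\QQ_{p}]$. If $d<n$, Theorem \ref{thm3} shows that the index of $S$ is
$$d/\gcd(d,\,a[L:\QQ_{p}]).$$
If $d=n=4$ and $a=2$, the exceptional $f$ are the odd ones, and $f_{0}$ is even. So $S(L)$ is empty for every odd $f$, although $\calF$ has points over the ramified quadratic extensions of $\QQ_{p}$. The obstruction in Theorem \ref{thm2}(3) thus also occurs for varieties that are not uniformized by Drinfeld's half space.

\end{document}
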